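# Holography of a Self-Gravitating Vortex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the coupled Einstein–Abelian Higgs equations have smooth vortex solutions in AdS$_4$ for every winding number, all Higgs and vector masses, and every boundary deficit angle in $[0,2\pi)$. The only restriction is an explicit bound on Newton's constant, which stays finite as the core becomes thin at fixed mass ratio. We show that the kink in the boundary correlation function, proposed as the holographic signal of the vortex, has a sharp threshold set by the width of the core. Far above this threshold it measures the mass density, even when the boundary is smooth. Finally, we show that two angular modes of the exact correlation function determine the entire vortex, whether or not there is a kink.

## 1 Introduction

The AdS/CFT correspondence [1, 2] implies that an object in the interior of anti-de Sitter space leaves a record in the correlation functions on its boundary. For a point particle in AdS$_3$, such a record is a kink in the two-point function of a heavy operator, produced by two geodesics passing on opposite sides of the particle [3].

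Dehghani, Ghezelbash and Mann [4] carried this idea over to the Nielsen–Olesen vortex [5] in AdS$_4$. They solved the matter equations approximately on a fixed background and found a deficit angle at leading order in Newton's constant. They then replaced the vortex by a missing wedge and related the resulting kink to the mass per unit length. They left open both the full self-gravity and a holographic description of the interior.

Dias, Horowitz, Iqbal and Santos [6] later constructed a fully backreacted vortex with a smooth boundary numerically, and interpreted it as a conformal defect. We use their symmetry ansatz. Pujolàs [7] had observed that, for an infinitely thin string, bulk curvature can compensate the deficit angle at infinity. Vortices on AdS black holes and in AdS$_3$ have also been studied, largely numerically [8, 9]. Existence theorems are available for critically coupled strings without a cosmological constant [10], but we know of none for the gravitating gauge vortex in AdS$_4$. For stars in AdS$_3$, it is known that minimal geodesics avoid the centre only if the star is dense enough [11].

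In this paper we keep the core and the nonlinear gravitational field, and obtain three results. Let $n$ be the winding number, $\eta$ the symmetry breaking scale, $m$ and $q$ the Higgs and vector masses, and $l$ the AdS radius. First, a vortex with any prescribed boundary deficit angle in $[0,2\pi)$ exists whenever

$$8\pi G\eta^2\,n^2\left(1+\frac{m^2+4/l^2}{q^2}\right)\le\frac1{50}.\tag{1}$$

Second, in the thin, weakly gravitating regime considered in [4], the kink is present above a critical value of $8\pi G\eta^2ql$ and absent below it. We give this value in terms of the flat-space profile. The relation of [4] is recovered far above it. Third, the exact two-point function of one scalar operator determines the bulk metric, the mass density and both profiles. The tools are topological shooting, in the tradition of [12], and an inverse spectral theorem of Eckhardt [13]. Related inverse problems for separable metrics are treated in [14].

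Section 2 sets up the field equations. Section 3 bounds the effect of the vortex on the geometry and proves existence. Section 4 treats the kink, and Section 5 recovers the mass and the interior. We end with a short conclusion.

## 2 Abelian Higgs Vortex Coupled to AdS$_4$ Gravity

The Lagrangian is

$$\frac{R+6/l^2}{16\pi G}-\frac12|D\Phi|^2-\frac14F^2-\frac{m^2}{8\eta^2}(|\Phi|^2-\eta^2)^2,\qquad D=\nabla-ieA .$$

We set $l=1$, $q=e\eta$ and $\epsilon=8\pi G\eta^2$, and take

$$ds^2=dr^2+a(r)^2d\Sigma_k^2+b(r)^2d\varphi^2,\qquad \Phi=\eta X(r)e^{in\varphi},\qquad eA=(n-P(r))\,d\varphi .\tag{2}$$

Here $n\ge1$, $\varphi$ has period $2\pi$, $d\Sigma_k^2$ is AdS$_2$ of curvature $-k$, and $a(0)=1$. Pure AdS$_4$ has $k=1$, $a=\cosh r$, $b=\sinh r$.

If $s=b/a$ tends to $s_\infty$, the boundary is conformal to

$$-dt^2+d\theta^2+\beta^2\sin^2\theta\,d\varphi^2,\qquad \beta=\sqrt k\,s_\infty .$$

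Its deficit angle is $2\pi(1-\beta)$.

We write

$$H=\frac{a'}a,\quad L=\frac{b'}b,\quad W=a^2b,\quad w=\frac{bX'}X,\quad Q=-\frac{a^2P'}{q^2b},\quad g=\frac{m^2}2(1-X^2).$$

In units of $\eta^2$, the four contributions to the energy density are

$$K=\frac{X'^2}2,\qquad M=\frac{X^2P^2}{2b^2},\qquad B=\frac{q^2Q^2}{2a^4},\qquad U=\frac{g^2}{2m^2}.$$

Their sum is $\rho$, and the radial pressure is $p=K-M+B-U$. The mass per unit length is $\mu=2\pi\eta^2\int_0^\infty\rho\,b\,dr$. The field equations are

$$(WH)'=W\left[3-k/a^2+\epsilon(B-U)\right],\tag{3}$$

$$(WL)'=W\left[3-\epsilon(2M+B+U)\right],\tag{4}$$

$$H(H+2L)=Z,\qquad Z\equiv3-k/a^2+\epsilon p,\tag{5}$$

$$X'=\frac{wX}b,\qquad w'=\frac{P^2-w^2}b-bg-2Hw,\tag{6}$$

$$P'=-\frac{q^2bQ}{a^2},\qquad Q'=-\frac{a^2X^2P}b.\tag{7}$$

Equations (6) and (7) give

$$p'=-4H(K+B)-2L(K-M).\tag{8}$$

Together with (3) and (4), this shows that $W^2[H(H+2L)-Z]$ is constant. The constraint (5) therefore holds automatically if the axis is regular.

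To start the solution at the axis, put $X=\xi r^n\hat X$ and $y=(a,H,b/r,b',\hat X,w,P,Q)$. The equations take the form $ry'=F(r,y)$, with $F$ analytic and $F(0,y_0)=0$ at

$$y_0=(1,0,1,1,1,n,n,Q_0).$$

The Jacobian there has eigenvalues $0,-1,-2n$. None is a positive integer, so the Briot–Bouquet theorem gives a unique analytic solution with $y(0)=y_0$. It depends continuously on the data $(\xi,Q_0,k)$ and on the couplings. By uniqueness $a$, $b/r$, $\hat X$ and $P$ are even in $r$, so the fields (2) are smooth on the axis. We allow $\xi=0$ and $k=0$.

We shall also use a scaling property. Measuring $r$ and $b$ in units of $\delta$ multiplies the constants $3,k,m^2,q^2$ in the equations by $\delta^2$, and multiplies $\xi$ by $\delta^n$.

From now on we assume (1). With

$$N=n(n+1),\qquad Q_*=\frac43\Big(1+\frac{m^2}{q^2}\Big)+\frac{15n}{q^2},$$

we have $N+nQ_*\le\frac{15}4n^2[1+(m^2+4)/q^2]$, and hence

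$$\epsilon(N+nQ_*)\le\tfrac3{40}.\tag{9}$$

## 3 Gravitational Field of the Vortex

Take $\xi\ge0$, $0<Q_0\le Q_*$ and $0\le k\le2$. Let $[0,r_e)$ be the largest interval on which the solution exists and

$$w>0,\qquad X<1,\qquad P>0,\qquad Q>0.\tag{10}$$

We first control the geometry on this interval. We then show that the data can be chosen so that $r_e=\infty$.

### 3.1 Bounds on the metric

Put $u=L-H$, $\mathcal A=\int_0^rb\,dr$ and $\mathcal E=K+M+2B$. The field equations give three exact identities:

$$(PQ)'=-2W(B+M),\tag{11}$$

$$\Gamma\equiv Wu=1+k\mathcal A-\epsilon(nQ_0-PQ),\tag{12}$$

$$b'=1+I-\epsilon E,\qquad I=\int_0^r\Big(H^2+\frac k{a^2}\Big)b\,dr,\qquad E=\int_0^r\mathcal E\,b\,dr.\tag{13}$$

The last is the Gauss–Bonnet theorem for the transverse plane. It says that the matter inside radius $r$ removes the angle $2\pi\epsilon E$. By (9) and (12), $u>0$, so $s$ increases.

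Let $\lambda=9/8$, $H_-=\max(-H,0)$ and $h=\int_0^rH_-\,dr$. Near the axis

$$e^{2h}<\lambda,\qquad \epsilon E<\tfrac19,\qquad H+L>0.\tag{14}$$

We show that, while these inequalities hold, they hold with a fixed margin. They therefore persist up to $r_e$.

For $r_1\le r$, (13) and (14) give

$$a(r)^2\ge a(r_1)^2/\lambda,\qquad b'\ge1/\lambda,\qquad b'(r_1)\le\lambda b'(r).\tag{15}$$

Where $w>n$, (6) gives $w'\le2H_-w$. Hence $w\le\lambda n$. Using $bK=\frac12wXX'$ and (11), we obtain

$$\int bK\,dr\le\frac{\lambda n}4,\qquad \int b(B+M)\,dr\le\frac{\lambda nQ_0}2 .\tag{16}$$

Thus

$$\epsilon E\le\tfrac{27}{320}<\tfrac19,\qquad \epsilon\int b(K+B)\,dr\le\tfrac{27}{640}.\tag{17}$$

To bound the potential energy, fix $r$ and introduce $t$ by $dt=dr/b$, with $t=0$ at $r$. From (6) and $2nw-w^2\le n^2$,

$$\frac d{dt}\big(e^{2nt-2h}w\big)\le e^{2nt-2h}(2n^2-b^2g).$$

We integrate over $t<0$ and use $w>0$. The function $g$ is non-increasing, and $b(t)\ge b(r)e^{\lambda b'(r)t}$ by (15). This gives

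$$g\le\frac{2\lambda n(n+\lambda b')}{b^2}\le\frac{2\lambda^2Nb'}{b^2}.\tag{18}$$

Since $U\le g/4$ and $M\le n^2/(2b^2)$, it follows that

$$\epsilon(M+U)\le\epsilon\lambda^3NL^2<0.11\,L^2.\tag{19}$$

Combining (18) with $U\le m^2/8$, we also have

$$\int\frac UL\,dr\le\int_0^\infty\min\Big(\frac{\lambda^2m^2}8,\frac{2\lambda^4N^2}{m^2b^4}\Big)b\,db=\frac{\lambda^3N}2 .\tag{20}$$

Now $k/a^2\le9/4$, so $Z\ge\frac34-\epsilon(M+U)$. The constraint reads $(H+L)^2=L^2+Z$, and (19) gives

$$H\ge-0.06\,L .$$

Also $H=Z/(H+2L)$, so $H_-\le\epsilon(M+U)/L$. By (9), (16) and (20),

$$h\le\epsilon\int\frac{M+U}L\,dr\le\frac{\lambda^3}2\,\epsilon(N+nQ_0)<0.054<\tfrac12\ln\lambda .\tag{21}$$

This improves all three inequalities in (14).

Two further bounds will be needed. From (4) and (15),

$$b'\le\lambda(1+3\mathcal A).$$

From (7), $q^2Q/a^2\le\lambda n/\mathcal A$, while $b^2\le2\lambda b'\mathcal A$. This bounds $B$, and with the estimates above we get

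$$\rho\le CL^2,\qquad \int\frac\rho L\,dr\le C,\tag{22}$$

where $C$ depends only on $n$ and $Q_*$. In particular no field blows up at finite $r$. If $r_e<\infty$, the solution continues smoothly past $r_e$.

### 3.2 Behaviour at large distance

Equation (4) gives $L'\le3-\frac34L^2$, so $L\le2\coth(3r/2)$. For $r\ge1$ we have $L\le3$, and therefore

$$H=\sqrt{L^2+Z}-L\ge\tfrac19-\epsilon(M+U)/L .$$

By (21), $a(r)\ge\lambda^{-1/2}e^{(r-r_1)/9}a(r_1)$ for $1\le r_1\le r$. Equation (12) gives $(a^3u)'\le ka$, so $u\le Ce^{-2r/9}$ for $r\ge1$. Since $u=s'/s$,

$$s\le C,\qquad \int_0^{r_e}\frac b{a^2}\,dr\le C,\qquad s'\le Ce^{-2r/9}\quad(r\ge1).\tag{23}$$

The constants here are absolute.

Suppose now that $r_e=\infty$. Then (18) shows that $X\to1$, so $\xi>0$. All the densities decay exponentially, and (5), written as $3H^2+2uH=Z$, shows that $H\to1$ exponentially. Thus $a$ and $b$ are both of order $e^r$.

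Because $Q'$ is integrable, (7) forces $P\to0$, and then $P=O(e^{-r})$. The inequality $(WX')'\le WP^2/b^2$ gives $X'=O(e^{-3r})$. Consequently $\rho=O(e^{-4r})$.

Equations (3) and (5) imply

$$\big[a(a'^2+k-a^2)\big]'=\epsilon a^2a'(M-K+B-U),$$

and the right side is integrable. Using also (12), we find

$$H^2=1-\frac k{a^2}+O(a^{-3}),\qquad H',\ u,\ u'=O(a^{-2}).\tag{24}$$

So every solution with $r_e=\infty$ and $k>0$ is an asymptotically locally AdS vortex.

Next we locate $\beta$ at the two ends of the range of $k$. At $k=0$ we have $\beta=0$. At $k=2$, put $\zeta=a^{-2}$ and use a new variable $t$, with $dt=b\,dr/\Gamma$ and $t=0$ on the axis. By (12), $t$ ranges over $[0,\infty)$ and $\Gamma\ge\frac{37}{40}e^{2t}$. Moreover

$$\frac{d\zeta}{dt}=-2Hu\ge-Z\ge2\zeta-3-\epsilon(K+B),\qquad \frac{d(s^2)}{dt}=2\Gamma^2\zeta^2 .$$

By (17), $\epsilon\int(K+B)\,dt<1/20$, so $\zeta\ge\frac32-0.55\,e^{2t}$. Substituting $v=1.1\,e^{2t}$, we obtain

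$$s_\infty^2\ge\frac{(37/40)^2}{4.84}\int_{1.1}^3v(3-v)^2\,dv>0.63 .$$

Hence $\beta>1$ at $k=2$.

### 3.3 Existence of the vortex

If $r_e<\infty$, at least one of $w=0$, $X=1$, $P=0$, $Q=0$ holds at $r_e$. We need two facts about these exits.

*Opposite exits do not coincide.* The linear system (7) excludes $P=Q=0$. Suppose $w=0$ and $X=1$ at $r_e$. Then $0\ge w'=P^2/b$, so $P=0$. Differentiating (6) gives $w'=w''=0$ and $w'''=2P'^2/b>0$. This makes $w$ negative just before $r_e$, which is impossible.

*Every exit is a strict crossing.* If $P=0$, $Q=0$ or $X=1$, the corresponding derivative is nonzero by the previous paragraph. (For $Q=0$, note that $Q$ is constant when $\xi=0$.) If $w=0$ and $P>0$, then $w'<0$. Otherwise $w'=0$ and $w''=b\,(P^2/b^2)'<0$, again making $w$ negative before $r_e$.

It follows that the set $\mathcal S$ of data with $r_e=\infty$ is closed, and that $r_e$ is continuous outside $\mathcal S$. By (23), $\beta$ is continuous on $\mathcal S$.

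We now exclude one exit on each of four faces of a box of data.

**(a) $\xi=0$.** Here $X\equiv0$, so the exit $X=1$ does not occur.

**(b) $\xi=\xi_*$ large.** Rescale with $\delta=\xi^{-1/n}$. At $\delta=0$ the solution is

$$a=1,\qquad P=w=n,\qquad b'=1-\tfrac12\epsilon nX^2,\qquad X'=nX/b .$$

In it, $X$ crosses $1$ at a finite radius, with $w>0$ throughout. By continuous dependence the same holds whenever $\delta^2(1+m^2+q^2)$ is below a constant depending only on $n$ and $Q_*$. So the exit $w=0$ does not occur for large $\xi$. We also learn that all data in $\mathcal S$ obey

$$\xi^{2/n}\le C(1+m^2+q^2).\tag{25}$$

**(c) $Q_0=Q_{\min}$ small.** By (7) and (23), $P\ge n-Cq^2Q_0>0$. The exit $P=0$ does not occur.

**(d) $Q_0=Q_*$.** Equation (5) gives $2HL\le Z$. As long as $\mathcal A\le1/10$, (17) then yields

$$\ln a^2\le\lambda\big(\tfrac3{10}+\tfrac{27}{640}\big)<\ln\tfrac32 .$$

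On the axis $a^2w>P/\lambda$. While this remains true, $Q'\ge-\frac94\lambda XX'$, so

$$Q\ge Q_*-\frac{81}{64}>\frac{4m^2}{3q^2}+\frac{15n}{q^2}.\tag{26}$$

At a first point with $a^2w=P/\lambda$ we would have $w\le P$, and hence

$$\Big(a^2w-\frac P\lambda\Big)'\ge\frac b{a^2}\Big(\frac{q^2Q}\lambda-\frac98m^2\Big)>0 .$$

This is impossible, so (26) persists. It gives $P'<-10nb$, and the exit is therefore reached before $\mathcal A=1/10$, with $Q>0$. The exit $Q=0$ does not occur.

Consider the box $[0,\xi_*]\times[Q_{\min},Q_*]\times[0,2]$. Fix $\beta_0\in(0,1]$, and suppose that $\beta\ne\beta_0$ at every point of $\mathcal S$ in the box. By Section 3.2, the two sets

$$(\mathcal S\cap\{\beta<\beta_0\})\cup\{k=0\},\qquad (\mathcal S\cap\{\beta>\beta_0\})\cup\{k=2\}$$

are closed and disjoint. Choose a continuous $f_3$ equal to $-1$ on the first and $+1$ on the second.

The zero set of $f_3$ is compact and avoids $\mathcal S$. It is therefore covered by four closed subsets $\mathcal N_w,\mathcal N_X,\mathcal N_P,\mathcal N_Q$, labelled by the exit. By (a)–(d) and the separation of opposite exits, there are continuous functions $f_1,f_2$ on the box with

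$$f_1=\begin{cases}-1&\text{on }\mathcal N_w\cup\{\xi=0\},\\+1&\text{on }\mathcal N_X\cup\{\xi=\xi_*\},\end{cases}\qquad f_2=\begin{cases}-1&\text{on }\mathcal N_Q\cup\{Q_0=Q_{\min}\},\\+1&\text{on }\mathcal N_P\cup\{Q_0=Q_*\}.\end{cases}$$

Each $f_i$ has opposite signs on the $i$-th pair of faces, so the Poincaré–Miranda theorem gives a common zero. That point lies in the zero set of $f_3$ but in none of the four sets covering it. This contradiction proves our first result.

**Result 1.** *Assume (1). For every $\beta\in(0,1]$, the Einstein–Abelian Higgs equations have a smooth solution (2) whose boundary has deficit angle $2\pi(1-\beta)$. The field $X$ increases from $0$ to $1$, $P$ decreases from $n$ to $0$, and the stress tensor is $O(e^{-4r})$.*

The deficit angle at infinity is thus a boundary condition that can be chosen independently of the vortex. The choice $\beta=1$ gives a smooth boundary.

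## 4 Holographic Detection of a Vortex with a Core

Let $\mathcal O$ be dual to a neutral probe scalar of mass squared $\Delta(\Delta-3)$. In this section we use the geodesic approximation, as in [3, 4]. Thus $\langle\mathcal{OO}\rangle\propto e^{-\Delta\mathcal L}$, where $\mathcal L$ is the least renormalized length of a geodesic joining the two points on their time slice.

### 4.1 Geodesics

Two boundary points with equal $t$ and $\theta$ lie over the same point of AdS$_2$. Projecting onto that point shortens every curve, so we may work in the plane $dr^2+b^2d\varphi^2$. Since $b'>0$, we regard $b'$, $I$ and $E$ as functions of $b$. Define

$$\chi_j(b)=1\quad(b\le j),\qquad \chi_j(b)=1-\sqrt{1-j^2/b^2}\quad(b>j).$$

Then $2\int_0^\infty\chi_j\,db=\pi j$ and $0\le\chi_j\le j^2/b^2$.

Put $S(j)=-2\int_0^\infty\chi_j\,dr$. The geodesic with angular momentum $j$ sweeps out the angle

$$\Delta\varphi(j)=-S'(j)=2\int_0^{\pi/2}\frac{d\alpha}{b'(j/\sin\alpha)} .$$

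This equals $\pi$ at $j=0$ and tends to zero at large $j$. After subtracting twice the cutoff radius, the length of the geodesic is $S(j)+j\Delta\varphi(j)$.

Let the separation be $\varphi\in(0,\pi]$. Any geodesic joining the points has $\Delta\varphi\ge\varphi$, so its length is at least $S(j)+j\varphi$. Conversely, $S(j)+j\varphi$ attains its minimum at a value of $j$ with $\Delta\varphi(j)=\varphi$. Therefore

$$\mathcal L(\varphi)=\min_{j\ge0}\big[\Psi(j)-(\pi-\varphi)j\big],\qquad \Psi(j)=2\int_0^\infty\frac{I-\epsilon E}{b'}\,\chi_j\,db,\tag{27}$$

where we have used (13).

Let $j_*$ be the largest minimizer of $\Psi$. It is the left derivative of $\mathcal L$ at $\pi$, and $\mathcal L$ is symmetric about $\pi$. The kink, that is, the jump of $\partial_\varphi\ln\langle\mathcal{OO}\rangle$ at $\varphi=\pi$, is therefore exactly

$$\mathcal K=2\Delta j_* .\tag{28}$$

For $\varphi\neq\pi$, the minimal geodesics do not enter the disc $b<j_*$.

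As a check, take the wedge geometry $b=\beta\sinh r$ with $\gamma=\pi(1-\beta)$. Then $j_*=\beta\tan(\gamma/2)$. In terms of the proper angle $\beta\varphi$, this is the kink $2\Delta\tan(\gamma/2)$ of [4].

### 4.2 The thin, weakly gravitating vortex

Take any sequence of the vortices of Section 3, with $n$ and $m/q$ fixed and

$$\epsilon\to0,\qquad q\to\infty,\qquad \beta\to1.\tag{29}$$

This includes the smooth boundary as well as the boundary of [4]. We make no assumption about the product $\epsilon q$. The constants below depend only on $n$, $m/q$ and the limiting profile.

*The core.* In the variable $x=qr$, the data are bounded by (25). A subsequence therefore converges, uniformly for bounded $x$, to a solution of the flat equations with $a=1$ and $b=x$. We denote its quantities by a bar, in units $q=1$.

By (18), $\bar X\to1$. Then (7) gives $\bar P\to0$ and $\bar Q_0>0$. So the limit is a Nielsen–Olesen vortex, and

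$$\bar E(x)=\int_0^x\bar{\mathcal E}\,x\,dx$$

lies between two positive multiples of $\min(x^2,1)$.

No energy escapes to larger scales. Indeed, the argument for (16), together with (18) and $b'\le C(1+b)$, gives

$$\int_r^\infty\rho\,b\,dr\le C\Big[PQ+1-X^2+\frac{1+b}{q^2b^2}\Big].$$

Hence $E(b)/\bar E(qb)\to1$ uniformly in $b>0$, and $\int\rho\,b\,dr\to\int\bar\rho\,x\,dx$.

In flat space (8) becomes $(x^2\bar p)'=2x(\bar B-\bar U)$. Finite energy forces $x^2\bar p\to0$, so $\int(\bar B-\bar U)x\,dx=0$. Since $\bar{\mathcal E}=\bar\rho+\bar B-\bar U$, we conclude that

$$4G\mu=\epsilon\bar E(\infty)\,(1+o(1)).\tag{30}$$

*The exterior.* By (5), $|H|\le(3+\epsilon\rho)/L$. With (22) this gives, for $b\le1$,

$$|\ln a|\le C(b^2+\epsilon),\qquad 0\le I\le C\big(b^2+\epsilon^2\bar E(qb)\big).\tag{31}$$

The sources $\epsilon\rho$ tend to zero on compact subsets of $r>0$. By (31), any limit of the metrics is a vacuum solution with a regular axis.

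For such a solution, (3) and (5) give $a'=\frac12(3-k)b$, so $\beta=2\sqrt k/(3-k)$. The uniform estimate (23) allows us to pass to the limit in $\beta$, which forces $k=1$. The limit is thus pure AdS$_4$, and

$$b'\to\sqrt{1+b^2},\qquad I\to\sqrt{1+b^2}-1\tag{32}$$

locally uniformly in $b$.

### 4.3 The threshold for the kink

The term of $\Psi$ containing $\epsilon E$ is at most $C\epsilon j$ in size. The term containing $I$ is at least $c\min(j^2,j)$, because $I/b'\ge I/(1+I)\ge c>0$ for $b\ge1$. Since $\Psi(0)=0$, every minimizer satisfies $j\le C\epsilon$.

It remains to evaluate $\Psi$ for $j\to0$. Define

$$\Theta(y)=2\int_0^\infty\bar E(x)\chi_y(x)\,dx,\qquad \tau_c=\inf_{y>0}\frac{y^2}{\Theta(y)}.\tag{33}$$

The bounds on $\bar E$ show that $0<\tau_c<\infty$.

Split the integral (27) at a small fixed $b_0$. By (31), the $I$ term below $b_0$ is at most

$$Cb_0j^2+C\epsilon^2\Theta(qj)/q .$$

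Above $b_0$ we have $I/b'\le1$ and $2\chi_j/j^2\to b^{-2}$, so dominated convergence applies. We use (32) and

$$\int_0^\infty\Big(1-\frac1{\sqrt{1+b^2}}\Big)\frac{db}{b^2}=1 .$$

In the $E$ term, $b'=1+O(b_0^2+\epsilon)$ below $b_0$, and the rest contributes $O(\epsilon j^2/b_0)$. Letting $b_0\to0$ after the limit (29), we obtain

$$\Psi(j)=(1+o(1))\,j^2-(1+o(1))\,\frac\epsilon q\,\Theta(qj),\tag{34}$$

uniformly as $j\to0$. There are three cases.

- If $\limsup\epsilon q<\tau_c$, then (34) is positive for $0<j\le C\epsilon$. So $j_*=0$.
- If $\liminf\epsilon q>\tau_c$, then $\Psi(y/q)<0$ for a suitable fixed $y$. So $j_*>0$.
- If $\epsilon q\to\infty$, we use $\Theta(y)/y\uparrow\pi\bar E(\infty)$. Then $\epsilon^{-2}\Psi(\epsilon t)\to t^2-\pi\bar E(\infty)t$ uniformly for bounded $t$, so $j_*/\epsilon\to\pi\bar E(\infty)/2$.

With (28) and (30), and with $l$ restored, this proves our second result.

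**Result 2.** *In the limit (29), along a subsequence on which the core converges, the kink is eventually absent if $\limsup\epsilon ql<\tau_c$ and eventually present if $\liminf\epsilon ql>\tau_c$. If $\epsilon ql\to\infty$, then*

$$\mathcal K=4\pi\Delta\,G\mu\,(1+o(1)).\tag{35}$$

Equation (35) is the leading-order relation of [4]. Here it holds for actual solutions, including those with $\beta=1$. Below the threshold that relation fails, since $\mathcal K=0$ while $\mu>0$.

The threshold is simple for a centrally peaked core. Differentiating (33) twice gives

$$\Theta''(y)=2\int_0^\infty\bar{\mathcal E}\big(\sqrt{y^2+t^2}\big)\,dt,\qquad \Theta(0)=\Theta'(0)=0 .$$

If $\bar{\mathcal E}$ is non-increasing, the infimum in (33) is approached as $y\to0$, and $\tau_c=1/\int_0^\infty\bar{\mathcal E}\,dx$. In physical units the threshold is then

$$8\pi G\eta^2\,l\int_0^\infty(K+M+2B)\,dr=1 .$$

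## 5 Mass and Interior of the Vortex

We now drop the geodesic approximation and take any $\Delta\ge3$. Until the last paragraph of the derivation we do not use the field equations. We assume only that the metric has the form (2), is smooth on the axis, and obeys (24) with $H\to1$.

Put $z=\sqrt k/a$, $\sigma=bz$ and $x=\int_r^\infty z\,dr$. The metric becomes

$$z^{-2}\big(d\Sigma_1^2+dx^2+\sigma^2d\varphi^2\big),\qquad 0<x\le x_0,$$

with the axis at $x_0$. Since $z_x=H$, (24) gives

$$z=\sin x+O(x^4),\qquad z_x=\cos x+O(x^3),\qquad z_{xx},\ \sigma_x=O(x),\qquad \sigma_{xx}=O(1),\tag{36}$$

and $\sigma\to\beta$ as $x\to0$.

Let $f=\sqrt\sigma/z$. Expand the probe in modes $e^{iJ\varphi}\psi(x)/f$, each multiplying an AdS$_2$ field of dimension $\hat\Delta$. The wave equation becomes

$$-\psi_{xx}+V_J\psi=\hat\Delta(\hat\Delta-1)\psi,\qquad V_J=\frac{f_{xx}}f+\frac{J^2}{\sigma^2}+\frac{\Delta(\Delta-3)}{z^2}.\tag{37}$$

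By (36), $V_J=(\Delta-1)(\Delta-2)/x^2+O(1)$ near the boundary. With regularity on the axis, the spectrum is discrete and non-negative. The normalized eigenfunctions behave as $c_{J,i}\,x^{\Delta-1}$.

The boundary operator is the limit of $z^{-\Delta}$ times the probe. Its two-point function is therefore

$$\langle\mathcal{OO}\rangle=\frac1{2\pi\beta}\sum_{J,i}c_{J,i}^2\,e^{iJ(\varphi-\varphi')}\,G_{\hat\Delta_{J,i}},\tag{38}$$

where $G_{\hat\Delta}$ is the AdS$_2$ propagator. This is the defect operator expansion [15]. At large geodesic distance $d$, $G_{\hat\Delta}$ decays as $e^{-\hat\Delta d}$. Hence the $J$-th Fourier mode of (38) determines, one after another, all the $\hat\Delta_{J,i}$ and $c_{J,i}^2$. These numbers are the spectral measure of (37).

We use the following theorem [13, Theorem 5.1]. Consider self-adjoint operators $-\partial_x^2+\nu(\nu+1)/x^2+v(x)$ on intervals $(0,x_0)$, where $\nu>-\frac12$, $v$ is real and locally integrable, and $xv$ is integrable near zero. Then the spectral measure associated with the solution behaving as $x^{\nu+1}$ determines $\nu$, $x_0$ and $v$.

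With $\nu=\Delta-2$, the modes $J=0$ and $J=1$ therefore determine $x_0$, $V_0$ and $V_1$. They also determine $\sigma=(V_1-V_0)^{-1/2}$.

It remains to find the conformal factor. Suppose that $z$ and $\tilde z$ give the same $V_0$ and $\sigma$, and put $\omega=z/\tilde z$. Subtracting the two expressions for $V_0$ gives

$$(f^2\omega_x)_x=\Delta(\Delta-3)\,\frac{f^2}{z^2}\,\omega(1-\omega^2).\tag{39}$$

By (36), $\omega-1=O(x^3)$ and $\omega_x=O(x^2)$.

If $\Delta=3$, then $f^2\omega_x$ is constant and vanishes on the axis. So $\omega\equiv1$.

If $\Delta>3$, put $t=-\ln x$ and $Y=\omega-1$. Equation (39) becomes

$$Y_{tt}+(3+o(1))\,Y_t+\big(2\Delta(\Delta-3)+o(1)\big)\,Y=0 .$$

Both characteristic roots of the limiting equation have real part greater than $-3$. By Gronwall's inequality, no nonzero solution has both $Y$ and $Y_t$ of order $e^{-3t}$. Again $\omega\equiv1$, and the metric is determined.

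Einstein's equations now give the stress tensor, and hence $\mu$, without any knowledge of the matter Lagrangian. For a vortex of the theory in Section 2 they also give the fields. Equation (3) on the axis fixes $Q_0$. The difference of (3) and (4) fixes $B+M$, and then (11) fixes $n$ through

$$nQ_0=2\int_0^\infty W(B+M)\,dr .$$

Equation (13) fixes $K+M+2B$, and hence $K+B$. Finally,

$$K+B-\frac{q^2Q_0^2}{2a^4}=\frac12n^2\xi^2r^{2n-2}+O(r^{2n})$$

fixes $\xi$. The axis data are now known, so $X$ and $P$ are determined.

**Result 3.** *Given the boundary metric, the $J=0$ and $J=1$ modes of the two-point function of a single probe operator with $\Delta\ge3$ determine the bulk metric and the mass per unit length. For given couplings they also determine the winding number and the profiles $X$ and $P$.*

## 6 Conclusion

We have proved that the self-gravitating Abelian Higgs vortex exists in AdS$_4$ under the explicit condition (1), with any deficit angle at infinity. The kink in the geodesic correlation function is a threshold effect. It appears when the angle removed by the vortex exceeds a definite multiple of the ratio of the core width to the AdS radius. Far above the threshold it measures the mass density, and it needs no conical singularity on the boundary to do so. The exact correlation function has no such threshold: two of its angular modes determine the whole interior, which answers the question left open in [4].

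Condition (1) is sufficient and is not claimed to be optimal. It does not reach the strongly gravitating numerical solution of [6], which has $\epsilon=2$ in our conventions. We have not addressed uniqueness or stability of the vortex at fixed $\beta$, and the threshold has been determined only in the limit (29).
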